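# A short local proof that smooth $C^0$-images of Legendrians are Legendrian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell and Sullivan proved that if a homeomorphism is a $C^0$-limit of contactomorphisms and maps a Legendrian onto a smooth submanifold, then that submanifold is Legendrian. We give a short proof that uses one explicit isotopy in one Darboux chart. The only rigidity input is the classical monotonicity of non-negative Legendrian isotopies, which an appendix derives from Brouwer's fixed point theorem.

## 1. Introduction

Throughout, $(M,\xi=\ker\alpha)$ is a contact manifold of dimension $2n+1$, not necessarily compact. Submanifolds are embedded and have no boundary.

**Theorem.** *Let $\Phi_k$ be contactomorphisms of $M$ that converge, uniformly on compact sets, to a homeomorphism $\Phi$ of $M$. If $\Lambda\subset M$ is a Legendrian submanifold and $K=\Phi(\Lambda)$ is a smooth submanifold, then $K$ is Legendrian.*

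This contains Theorem A of Dimitroglou Rizell and Sullivan [DS2], which also assumes that $\Lambda$ is properly embedded and that the $\Phi_k$ are supported in a fixed compact set.

### Previous work

Rosen–Zhang [RZ] and Usher [U2] proved the result under hypotheses on the conformal factors of the $\Phi_k$. Nakamura [N] proved it assuming a uniform lower bound on the lengths of Reeb chords. Dimension three was settled in [DS1], and also follows from Stokić's result [S] that $K$ cannot be nearly Reeb-invariant.

The general case was proved in [DS2], in five stages:

1. Displace every point of a non-Legendrian $K$ by an isotopy whose Hamiltonian vanishes along $K$. The interior, boundary and complement of the Legendrian locus of $K$ need separate arguments.
2. Use this and the fragmentation theorem to replace an arbitrary contact isotopy of $K$ by one whose Hamiltonian vanishes along $K$.
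3. Deduce that a neighbourhood of a closed non-Legendrian moves in a positive loop.
4. Reduce to closed submanifolds by a doubling construction.
5. Quote the non-existence of positive loops of the zero section of a jet space [CFP, CN].

I also recall a later approach through microlocal sheaf theory, by Asano–Ike–Kuo–Li [AIKL], which treats Legendrians and coisotropics in cosphere bundles without assuming properness. The proof in [DS2] is the simplest earlier one I know. I had no access to the literature beyond [DS2], so the other attributions come from that paper or from memory.

### What is new

The new contribution is the proof. It rests on the following contrast.

* A Legendrian that vacates a fixed ball by a non-negative motion cannot return, by a further non-negative motion, very close to where it started.
* A non-Legendrian can do so, by the explicit isotopy (2) below.

Because an *approximate* return already gives a contradiction, no loop has to be constructed, and one non-Legendrian point is enough. Stages 2, 3 and 4 disappear. Of stage 1, only a dimension count at a single point remains. In place of stage 5 we use the monotonicity principle that underlies it, which we prove in the appendix. No result of [DS2] is used, and we do not reprove its other theorems.

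Three ideas are borrowed. Using positivity, which is insensitive to conformal factors, comes from [S, DS2]. The Hamiltonian in Step 1 below is as in [RZ, DS2]. The conjugation in the Lemma is a version of the displacement trick used in [U1, RZ, DS2].

## 2. Preliminaries

**Contact Hamiltonians.** Let $R$ be the Reeb field of $\alpha$. A function $H$ determines a contact vector field $X_H$ by
$$\alpha(X_H)=H,\qquad d\alpha(X_H,\cdot)=dH(R)\,\alpha-dH. \tag{1}$$
Thus $dH(X_H)=dH(R)\,H$, so the flow of $X_H$ preserves the set $\{H=0\}$.

**Inverses.** In the Theorem, $\Phi_k^{-1}\to\Phi^{-1}$ uniformly on compact sets. To check this standard fact, it suffices to show that $w_k\to\Phi(a)$ implies $\Phi_k^{-1}(w_k)\to a$. Let $D$ be a small closed ball about $a$, and let $D'$ be a closed ball about $\Phi(a)$ that misses $\Phi(\partial D)$. For large $k$, the connected set $\Phi_k^{-1}(D')$ contains $a$ and $\Phi_k^{-1}(w_k)$ and misses $\partial D$. Hence $\Phi_k^{-1}(w_k)\in D$.

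**Non-negative isotopies.** Let $J=\mathbb R^n\times\mathbb R^n\times\mathbb R$, with coordinates $(x,y,z)$ and contact form $\alpha_0=dz-y\cdot dx$. Write
$$j^1f=\{(x,df(x),f(x)):x\in\mathbb R^n\},\qquad O=j^10.$$
Contact isotopies of $J$ will be compactly supported and start at the identity. Such an isotopy $\psi_t$ is *non-negative on* a Legendrian $L$ if
$$\alpha_0(\partial_t\psi_t(w))\ge0\quad\text{for all } w\in L \text{ and all } t.$$
Write $L\preceq L'$ if some contact isotopy that is non-negative on $L$ carries $L$ to $L'$.

This relation is transitive: concatenate the isotopies, slowing to a stop at the junction. It is preserved by contactomorphisms that preserve the coorientation: conjugate the isotopy.

The following is a form of the classical monotonicity principle of [CFP, CN]. It is proved in the appendix.

**Monotonicity.** *If $f\in C_c^\infty(\mathbb R^n)$ and $j^1f\preceq L$, then $L$ contains a point with $z\ge f(0)$.*

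## 3. Proof of the Theorem

**Lemma.** *For every open ball $B\subset J$ about the origin there is $\delta>0$ with the following property. If $O\preceq L\preceq L'$ and $L\cap B=\emptyset$, then $L'$ contains a point with $z\ge\delta$.*

*Proof.* Choose $f\in C_c^\infty(\mathbb R^n)$ with $\delta:=f(0)>0$, whose support and $C^1$-norm are so small that the compact set
$$T=\{(x,s\,df(x),sf(x)) : x\in\operatorname{supp}f,\ 0\le s\le1\}$$
lies in $B$. The Hamiltonian $f(x)$ generates the flow $(x,\,y+s\,df(x),\,z+sf(x))$. Multiply this Hamiltonian by a cutoff function that is supported in $B$ and equals $1$ near $T$. The resulting time-one map $\chi$ is supported in $B$ and sends $O$ to $j^1f$. Therefore
$$j^1f=\chi(O)\preceq\chi(L)=L\preceq L',$$
and Monotonicity applies. ∎

We now prove the Theorem. Since $K$ is homeomorphic to $\Lambda$, it has dimension $n$. Suppose, for a contradiction, that $T_pK\not\subset\xi_p$ at some $p\in K$.

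By the local normal form for Legendrians [G, §2.5], we may identify a connected open neighbourhood $U$ of $\Phi^{-1}(p)$ contactomorphically with an open subset of $J$, so that
$$\Phi^{-1}(p)=0,\qquad \Lambda\cap U=O\cap U.$$
After passing to a subsequence and possibly replacing $\alpha$ by $-\alpha$, each $\Phi_k^*\alpha$ is a positive function times $\alpha_0$ on $U$.

**Step 1: a Hamiltonian that vanishes on $K$ and moves $K$ off $p$.**

Consider the functions $H\in C_c^\infty(\Phi(U))$ that vanish on $K$. Their differentials at $p$ fill the annihilator of $T_pK$, which has dimension $n+1$. Since $T_pK+\xi_p=T_pM$, restriction to $\xi_p$ is injective on this annihilator. By (1), $X_H(p)$ is the vector of $\xi_p$ that is $d\alpha$-dual to $-dH|_{\xi_p}$.

So the vectors $X_H(p)$ fill a space of dimension $n+1$, and we can choose $H$ with $X_H(p)\notin T_pK$. Its flow $h_s$ satisfies $h_{-s}(p)\notin K$ for small $s>0$. After rescaling $H$, we have
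$$p\notin h_1(K).$$
Since the flow preserves $\{H=0\}$, the function $H$ vanishes on $h_s(K)$ for every $s$.

**Step 2: the isotopy.**

Choose $\rho\in C_c^\infty(\Phi(U))$ with $\rho\ge0$ and $\rho=1$ on $\operatorname{supp}H$. Let $r_s$ be the flow of $X_\rho$. For $\varepsilon>0$ and $0\le t\le\pi$, put
$$\psi_t=r_{\varepsilon t}\circ h_{\sin t},\qquad \theta_t=\Phi_k^{-1}\circ\psi_t\circ\Phi_k. \tag{2}$$
Thus $\psi_t$ goes out and back along the flow of $H$, with a slow non-negative drift.

Fix a compact neighbourhood $C\subset U$ of $\Phi^{-1}(\operatorname{supp}\rho)$. For large $k$ we have $\Phi_k^{-1}(\operatorname{supp}\rho)\subset C$, so $\theta_t$ is supported in $C$ for every $\varepsilon$. Extending $\theta_t|_U$ by the identity, we regard it as a contact isotopy of $J$. Set
$$L=\theta_{\pi/2}(O),\qquad L'=\theta_\pi(O).$$

**Step 3: $L$ misses a fixed ball, and $L'$ is close to $O$.**

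As $(\varepsilon,k)\to(0,\infty)$, with no relation imposed between $\varepsilon$ and $k$,
$$\theta_{\pi/2}\to \Theta:=\Phi^{-1}\circ h_1\circ\Phi,\qquad \theta_\pi\to\mathrm{id}.$$
The convergence is uniform on $C$. It is therefore uniform on $J$, where $\Theta$ is also extended by the identity.

The closed set $\Theta(O)$ misses the origin, because $p\notin h_1(K)$. Let $B$ be the open ball about the origin of radius $\frac12\operatorname{dist}(0,\Theta(O))$, and let $\delta$ be given by the Lemma. We can then **fix** $\varepsilon>0$ so that, for all large $k$,
$$L\cap B=\emptyset,\qquad L'\subset\{z<\delta\}. \tag{3}$$

**Step 4: for large $k$, the isotopy $\theta_t$ is non-negative on $O$.**

Points of $O\setminus C$ do not move, so let $a\in O\cap C$. The chain rule gives
$$\partial_t\psi_t(w)=Dr_{\varepsilon t}\Big[\big(\varepsilon X_\rho+\cos t\;X_H\big)\big(h_{\sin t}(w)\big)\Big].$$
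Both $r_{\varepsilon t}$ and $\Phi_k|_U$ respect the chosen coorientations. Hence $\alpha_0(\partial_t\theta_t(a))$ is a positive multiple of
$$\varepsilon\rho(b)+\cos t\;H(b),\qquad\text{where } b=h_{\sin t}(\Phi_k(a)). \tag{4}$$
As $k\to\infty$, we have $H(b)\to H(h_{\sin t}(\Phi(a)))=0$, uniformly on the compact set of pairs $(t,a)$. So for large $k$, $|H(b)|\le\varepsilon$ for all $(t,a)$. Since $\rho\ge0$, and $\rho=1$ wherever $H\neq0$, the expression (4) is non-negative.

Thus $O\preceq L\preceq L'$ for large $k$, the second relation being given by $\theta_t\circ\theta_{\pi/2}^{-1}$ for $\pi/2\le t\le\pi$. Together with (3), this contradicts the Lemma. Hence $TK\subset\xi$, and $K$ is Legendrian. ∎

## Appendix. Proof of Monotonicity

This material is classical, and its counterpart is quoted without proof in [DS2]. We include it so that no rigidity theorem is taken on trust. The generating functions are those of Chaperon [Cha] and Chekanov [Che]. The minimax argument adapts [V, CFP, CN].

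Let $\psi_t$, $0\le t\le1$, be a contact isotopy of $J$ that is non-negative on $j^1f$ and carries it to $L$. Put $\ell_t(a)=\psi_t(a,df(a),f(a))$ for $a\in\mathbb R^n$.

### A.1. Generating functions

Say that a smooth function $S_t(x,v)$ on $[0,1]\times\mathbb R^n\times\mathbb R^N$ *generates* a family of maps $\ell_t:\mathbb R^n\to J$ if the following hold.

* **(a)** There is a smooth family of maps $\sigma_t:\mathbb R^n\to\mathbb R^n\times\mathbb R^N$, with image $\{\partial_vS_t=0\}$, such that $\ell_t=(x,\partial_xS_t,S_t)\circ\sigma_t$.
* **(b)** The functions $\partial_tS_t$ and $S_t-Q(v)$ are bounded, for some nondegenerate quadratic form $Q$.
* **(c)** On any set of triples $(t,x,v)$ where $x$ and $\partial_vS_t$ are bounded, $v$ is bounded.

We claim that our family $\ell_t$ has a generating function. The constant family $j^1f$ is generated by $f$, with $N=0$. Moreover, $\psi_t$ is the composition of the maps $\psi_{jt/m}\circ\psi_{(j-1)t/m}^{-1}$ for $j=1,\dots,m$, and these are uniformly $C^1$-close to the identity when $m$ is large. So it suffices to show that if a family $\ell_t$ has a generating function $S_t$, then so does $g_t\circ\ell_t$, for any $C^1$-small contact isotopy $g_t$.

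Drop $t$ from the notation. Write $g=(\bar x,\bar y,\bar z)$ and $g^*\alpha_0=\lambda\alpha_0$. By compact support, $g-\mathrm{id}$, $\lambda$ and $1/\lambda$ are bounded. By $C^1$-smallness, $(x,\bar y,z)$ is a global coordinate system on $J$.

Given $X,u,Y\in\mathbb R^n$ and $v\in\mathbb R^N$, let $w=(x,y,z)\in J$ be the point determined by
$$x=X-u,\qquad \bar y(w)=Y,\qquad z=S(x,v).$$
Define a function with base variable $X$ and fibre variables $(u,Y,v)$ by
$$S'(X;u,Y,v)=\bar z(w)+Y\cdot\big(X-\bar x(w)\big).$$
Since $d\bar z-\bar y\cdot d\bar x=\lambda(dz-y\cdot dx)$, we have
$$dS'=Y\cdot dX+(X-\bar x)\cdot dY+\lambda(\partial_xS-y)\cdot(dX-du)+\lambda\,\partial_vS\cdot dv.$$
So the fibre derivatives are
$$\partial_uS'=\lambda(y-\partial_xS),\qquad \partial_YS'=X-\bar x,\qquad \partial_vS'=\lambda\,\partial_vS. \tag{5}$$

*Property (a).* The derivatives (5) vanish exactly when, for some $a$, we have $(x,v)=\sigma(a)$, $w=\ell(a)$ and $X=\bar x(w)$. These equations determine $(X,u,Y,v)$ as a smooth function of $(t,a)$. At such a point, $(X,\partial_XS',S')=g(w)=g(\ell(a))$.

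*Property (b).* Let $G$ be the function $\bar z-z-\bar y\cdot(\bar x-x)$, written in the coordinates $(x,\bar y,z)$. It is smooth and compactly supported on $[0,1]\times J$, and
$$S'=S(x,v)+Y\cdot u+G\big(x,Y,S(x,v)\big).$$
So (b) holds with the quadratic form $Q(v)+Y\cdot u$.

*Property (c).* Suppose that $X$ and the derivatives (5) are bounded. Then $\bar x$ is bounded, hence so are $x$ and $u$. By (c) for $S$, $v$ is bounded. Therefore $\partial_xS$ is bounded, hence so are $y$ and $Y$.

This proves the claim.

### A.2. Minimax

Let $S_t$ generate $\ell_t$, and put $F_t=S_t(0,\cdot)$. By (a), the critical values of $F_t$ are the $z$-coordinates of the points of $\psi_t(j^1f)$ over $x=0$. Differentiating (a) in $t$ gives
$$(\partial_tS_t)\circ\sigma_t=\alpha_0(\partial_t\ell_t)\ge0.$$
So $\partial_tF_t\ge0$ at every critical point of $F_t$.

Split $\mathbb R^N=E^+\oplus E^-$ into subspaces on which $Q$ is positive and negative definite, and let $P$ be the projection onto $E^+$. Let $\Gamma$ be the set of continuous maps $\gamma:E^+\to\mathbb R^N$ for which $\gamma(e)-e$ is bounded. Define
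$$c(t)=\sup_{\gamma\in\Gamma}\ \inf_{e\in E^+}F_t(\gamma(e)).$$

*The number $c(t)$ is finite.* Taking $\gamma$ to be the inclusion gives $c(t)\ge-\sup|F_t-Q|$. For any $\gamma\in\Gamma$, the bounded map $e\mapsto e-P\gamma(e)$ has a fixed point by Brouwer's theorem. So the image of $\gamma$ meets $E^-$, and $c(t)\le\sup|F_t-Q|$.

Now put
$$W_t=\frac{\nabla F_t}{\sqrt{1+|\nabla F_t|^2}},\qquad \mu(t,v)=dF_t(W_t)(v)\ge0.$$
The field $W_t$ is bounded, and composing with a finite-time flow of a bounded field preserves $\Gamma$. By (c), $\mu\to\infty$ as $|v|\to\infty$, uniformly in $t$. So the critical set $\{\mu=0\}$ is compact, and $\mu$ has a positive lower bound on every closed subset of $[0,1]\times\mathbb R^N$ that misses it.

*The number $c(t)$ is a critical value of $F_t$.* Otherwise some interval $[c(t)-\eta,c(t)+\eta]$ with $\eta>0$ contains no critical value. The flow of $W_t$, with $t$ frozen, then carries $\{F_t\ge c(t)-\eta\}$ into $\{F_t\ge c(t)+\eta\}$ in finite time. This contradicts the definition of $c(t)$.

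*We have $c(1)\ge c(0)$.* Let $\eta>0$. The closed set $\{\partial_tF_t\le-\eta\}$ misses the critical set, and $\partial_tF_t$ is bounded. So for a large constant $A$,
$$\partial_tF_t+A\mu\ge-\eta\quad\text{everywhere.}$$
The time-one map $\kappa$ of the time-dependent field $AW_t$ therefore satisfies $F_1\circ\kappa\ge F_0-\eta$. Hence $c(1)\ge c(0)-\eta$ for every $\eta>0$.

The only critical value of $F_0$ is $f(0)$. So $c(1)\ge c(0)=f(0)$, and $c(1)$ is the $z$-coordinate of a point of $L$. ∎
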